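\documentclass[a4paper]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bN}{\mathbf N}

\begin{document}

\title[Non-flat descent of restricted Mittag--Leffler modules]
{Non-flat descent of restricted flat Mittag--Leffler modules and arc locality of generalized vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

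\begin{abstract}
Restricted Drinfeld vector bundles are known to descend along faithfully flat maps, and projective and flat Mittag--Leffler modules along pure ones. We determine the ring homomorphisms along which these properties of flat modules descend. They are the same for all three properties, and are characterized by a descending chain condition. Over a noetherian ring, the condition says that all formal branches lift. A finitely presented homomorphism of arbitrary rings satisfies it universally if and only if it is an arc cover. In particular, among flat quasi--coherent sheaves on any scheme, vector bundles of arbitrary rank and $\kappa$--restricted Drinfeld vector bundles are local in the $h$--topology. The finiteness assumptions are needed: the normalization of a one--dimensional local domain can descend flatness without descending projectivity.
\end{abstract}

\maketitle

\section{Introduction}

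Drinfeld \cite[\S2]{D} proposed projective modules and flat Mittag--Leffler modules as local models for vector bundles of infinite rank. Between the two lie the $\kappa$--restricted flat Mittag--Leffler modules, one class for each infinite cardinal $\kappa$. They were introduced in \cite{EGPT} for the needs of homotopy theory, and for $\kappa=\aleph_0$ they are the projective modules. Estrada, Guil Asensio and Trlifaj \cite{EGT} proved that they descend along faithfully flat maps, and concluded that $\kappa$--restricted Drinfeld vector bundles are Zariski local. Relative Mittag--Leffler conditions were treated similarly in \cite{BT}.

Descent along non-flat maps goes back to Raynaud and Gruson. Projectivity and the Mittag--Leffler property descend along pure monomorphisms, see \cite[II.2.5.1, II.3.1.3]{RG}, \cite{Ang} and \cite{H}. Gruson proved that projectivity descends along finite ring extensions, and Vasconcelos \cite{V} reproved the noetherian case using conductors. A more general descent statement, \cite[II.2.5.2]{RG}, turned out to be erroneous \cite{G}; see the accounts in \cite{P} and \cite{H}. These results do not cover blow-ups or infinite integral extensions.

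\medskip
Our aim is to find the exact range of descent. The relevant topology is the arc topology of Bhatt and Mathew \cite{BM}. Its coverings include the fpqc coverings, the proper surjections, and all $h$-- and $v$--coverings.

\begin{theorem}\label{local}
Let $\kappa$ be an infinite cardinal and $f:Y\to X$ a morphism of schemes. Assume that $X$ is locally noetherian, or that $f$ is locally of finite presentation. If $f$ is an arc covering, then the following holds.
\begin{itemize}
\item[$(*)$] For each morphism $X'\to X$, a flat quasi--coherent sheaf on $X'$ is a $\kappa$--restricted Drinfeld vector bundle provided that its pullback to $Y\times_XX'$ is one.
\end{itemize}
Conversely, if $f$ is quasi--compact and satisfies $(*)$, then $f$ is an arc covering. The same is true for vector bundles and for Drinfeld vector bundles.
\end{theorem}

As flatness is Zariski local, the main theorem of \cite{EGT} is the case where $Y$ is the disjoint union of an open affine covering of $X$. For general $f$, flatness has to be assumed (Example \ref{blowup}).

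Over a noetherian ring $R$ we can also decide descent along a single map, with no base change. A \emph{formal branch} of $R$ is a one--dimensional domain $D=\widehat{R_\fm}/\fq$, where $\fm$ is a maximal ideal. It \emph{lifts} to an $R$--algebra $S$ if there are primes $\fp\subseteq\fp'$ of $D\otimes_RS$ lying over the zero ideal and the maximal ideal of $D$, respectively.

\begin{theorem}\label{noeth}
Let $R$ be a noetherian ring and $\varphi:R\to S$ a ring homomorphism. Let $\mathfrak P$ be the property of being projective, flat Mittag--Leffler, or $\kappa$--restricted flat Mittag--Leffler.
\begin{enumerate}
\item $\varphi$ descends $\mathfrak P$ on flat modules if and only if all formal branches of $R$ lift to $S$.
\item Let $\varphi$ be injective. Then $\varphi$ descends $\mathfrak P$ on all modules if and only if it descends flatness.
\end{enumerate}
\end{theorem}

Integral extensions of noetherian rings descend flatness, by Andr\'e's direct summand theorem and Ohi's work (\cite[\S1]{An}, \cite{O}). So they descend all three properties. Beyond the noetherian and the finitely presented cases, both theorems fail.

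\begin{theorem}\label{counter}
There are birational extensions $R\subseteq S$ of domains, with $R$ local, which descend flatness, and for which some countably generated flat $R$--module $M$ is not Mittag--Leffler although $M\otimes_RS$ is free. One can arrange either of the following:
\begin{itemize}
\item[$(\alpha)$] $S$ is generated by one element as an $R$--algebra;
\item[$(\beta)$] $\dim R=1$, $S$ is the normalization of $R$ and a valuation ring, and $\Spec S\to\Spec R$ is a universal homeomorphism.
\end{itemize}
\end{theorem}

We know Gruson's correction \cite{G} only through \cite{P} and \cite{H}, so we claim no priority for the mere failure of descent. The role of Theorem \ref{counter} is to show that our hypotheses are needed.

The proofs rest on Theorem \ref{criterion}, which applies to every ring homomorphism and turns each of the three descent problems into the same question about chains of finitely generated modules. It is a relative form of the theorem of Bass and Bj\"ork on perfect rings \cite{Ba}, \cite{Bj}. The cardinal $\kappa$ enters only there, and is handled by the Hill Lemma argument of \cite{EGT}. The main new work is the analysis of the chains in Sections \ref{secnoeth} and \ref{secarc}.

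\section{Preliminaries}

All rings are commutative, and $\kappa$ is an infinite cardinal. A module $M$ is \emph{Mittag--Leffler} if $M\otimes\prod Q_i\to\prod(M\otimes Q_i)$ is injective for all families $(Q_i)$. It is \emph{$\kappa$--restricted flat Mittag--Leffler}, or briefly \emph{$\kappa$--restricted}, if it is the union of a continuous well--ordered chain of submodules, starting at $0$, whose consecutive factors are $\leq\kappa$--presented flat Mittag--Leffler modules. A quasi--coherent sheaf is a \emph{vector bundle}, a \emph{Drinfeld vector bundle}, or a \emph{$\kappa$--restricted Drinfeld vector bundle}, if its modules of sections over all open affine sets are projective, flat Mittag--Leffler, or $\kappa$--restricted, respectively.

A homomorphism $R\to S$ \emph{descends} a property if an $R$--module $M$ has the property whenever the $S$--module $M\otimes_RS$ has it. It descends the property \emph{on flat modules} if this holds for all flat $M$.

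An inverse system $(N_i)$ is \emph{ML} if for each $i$, the images of $N_j\to N_i$ are eventually constant. We will use the following facts from \cite[II.2]{RG} and \cite[\S2, Lemmas 4.1 and 4.3]{EGT}.

\begin{itemize}
\item[(F1)] Each flat module $M$ is a direct limit of free modules $F_i$ of finite rank. For any such presentation, $M$ is Mittag--Leffler if and only if the system of duals $(F_i^*)$ is ML.
\item[(F2)] Projective modules are $\kappa$--restricted, and $\kappa$--restricted modules are flat Mittag--Leffler. Countably generated flat Mittag--Leffler modules are projective. The $\aleph_0$--restricted modules are exactly the projective ones.
\item[(F3)] In a flat Mittag--Leffler module, each subset of cardinality $\leq\kappa$ lies in a $\leq\kappa$--generated pure submodule. Each such submodule is flat Mittag--Leffler and $\leq\kappa$--presented.
\item[(F4)] (Hill Lemma \cite[4.2.6]{GT}) A $\kappa$--restricted module $P$ has a family $\mathcal F$ of submodules, containing $0$ and closed under sums, with the following properties. For $H\in\mathcal F$, the module $P/H$ is $\kappa$--restricted. For $H\in\mathcal F$ and a subset $T\subseteq P$ of cardinality $\leq\kappa$, there is $H'\in\mathcal F$ containing $H\cup T$ with $H'/H$ $\leq\kappa$--presented.
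\end{itemize}

\begin{definition}
A \emph{tower} is an inverse sequence $\bN=(N_0\leftarrow N_1\leftarrow\cdots)$ of $R$--modules. It is a \emph{chain} if its maps are inclusions. A module $W$ \emph{stabilizes} a tower $\bN$ if $\bN\otimes_RW$ is ML. A chain is \emph{$W$--tight} if the map $N_{n+1}\otimes W\to(N_n/N_{n+2})\otimes W$ is zero for all $n$.
\end{definition}

A chain is ML if and only if it terminates. If it is $W$--tight, then by induction all the modules $N_m\otimes W$ with $m>n$ have the same image in $N_n\otimes W$. A non-terminating chain stabilized by $W$ has a strictly decreasing $W$--tight subsequence. A module that stabilizes $\bN$ also stabilizes its subsequences and its quotient towers.

\begin{lemma}\label{closure}
The class of modules that stabilize a given tower is closed under quotients, extensions, and direct sums of copies of one module. If it contains an $R$--algebra $A$, then it contains all $A$--modules. If it contains a faithfully flat $A$--algebra, then it contains $A$.
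\end{lemma}

\begin{proof}
Quotients and extensions of ML towers are ML, and the tensor product is right exact and preserves direct sums. This gives the first two claims. The last one holds because a faithfully flat base change preserves images and strict inclusions.
\end{proof}

The next lemma sets up noetherian induction.

\begin{lemma}\label{induction}
Let $R_0\to R\to S$ be ring homomorphisms with $R_0$ noetherian. Assume that $S$ stabilizes a non-terminating chain of finitely generated $R$--modules. Then there are a prime $\fp$ of $R_0$ and a strictly decreasing $S$--tight chain of finitely generated $R/\fp R$--modules which is stabilized by $R/IR$ for all ideals $I\supsetneq\fp$ of $R_0$.
\end{lemma}

\begin{proof}
Let $\bN$ be the given chain, and $\fp$ be maximal among the ideals of $R_0$ such that $R/\fp R$ does not stabilize $\bN$. If $\fp$ were not prime, $R_0/\fp$ would have a finite filtration with factors $R_0/\fq$, $\fq\supsetneq\fp$, contrary to Lemma \ref{closure}. For some $n$, the images of the $N_m$ ($m\geq n$) in $N_n/\fp N_n$ form a non-terminating chain. It is a quotient of a tail of $\bN$, so a suitable subsequence has all the required properties.
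\end{proof}

\begin{lemma}\label{nakayama}
Let $\bN$ be an $S$--tight chain of finitely generated $R$--modules. Let $A$ be an $R$--algebra whose maximal ideals contract to primes in the image of $\Spec S\to\Spec R$, and $W$ be a finitely generated $A$--module. Denote by $X_m$ the image of $N_m\otimes_RW$ in $N_0\otimes_RW$. If $X_n=X_{n+1}$, then $X_n=X_m$ for all $m\geq n$.
\end{lemma}

\begin{proof}
Let $\fn$ be a maximal ideal of $A$, lying over $\fp$. The residue field $k(\fp)$ is a direct summand of the nonzero $S$--module $k(\fp)\otimes_RS$. So $\bN$ is $k(\fp)$--tight, hence $W/\fn W$--tight. For $m>n$ this gives $X_n=X_{n+1}\subseteq X_m+\fn X_n$. Since $\fn$ is arbitrary and $X_n$ is finitely generated over $A$, Nakayama's Lemma yields $X_n=X_m$.
\end{proof}

Finally, we recall a standard dichotomy.

\begin{lemma}\label{dichotomy}
For an element $t$ of a ring $A$, exactly one of the following holds.
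\begin{itemize}
\item[(A)] $t^cA=t^{c+1}A$ for some $c$. Then $A\cong A[1/t]\times A/t^cA$.
\item[(B)] There are primes $\fp\subseteq\fp'$ with $t\in\fp'\setminus\fp$. Then some homomorphism from $A$ to a valuation ring of rank one maps $t$ to a nonzero nonunit.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (A) says that the multiplicative set of all elements $t^c(1-ta)$ contains $0$. A prime $\fp$ avoids this set if and only if $t\notin\fp$ and $\fp+tA\neq A$. This proves the dichotomy. In case (A), $t^cA$ is generated by an idempotent. In case (B), take a valuation ring $V$ dominating $(A/\fp)_{\fp'}$, localize it at $\sqrt{tV}$, and factor out the intersection of the powers of the ideal generated by $t$.
\end{proof}

\section{A criterion for descent}

\begin{theorem}\label{criterion}
The following are equivalent for a ring homomorphism $\varphi:R\to S$ and an infinite cardinal $\kappa$.
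\begin{itemize}
\item[(a)] $\varphi$ descends the property of being $\kappa$--restricted on flat modules.
\item[(b)] $\varphi$ descends the Mittag--Leffler property on flat modules.
\item[(c)] $\varphi$ descends projectivity on flat modules.
\item[(d)] Each chain of finitely generated $R$--modules stabilized by $S$ terminates.
\end{itemize}
\end{theorem}

\begin{proof}
As (c) is (a) for $\kappa=\aleph_0$, it suffices to treat (a), (b) and (d).

(d)$\Rightarrow$(b). Let $M=\varinjlim F_i$ be as in (F1), with $M\otimes S$ Mittag--Leffler. Then $(F_i^*\otimes S)$ is ML. Assume that the images of the $F_j^*$ in some $F_{i_0}^*$ do not stabilize. Choose $i_0<i_1<\cdots$ so that the images $N_n$ of $F_{i_n}^*$ in $F_{i_0}^*$ strictly decrease, and so that the image of $F_{i_{n+1}}^*\otimes S$ in $F_{i_n}^*\otimes S$ is the stable one. Then $S$ stabilizes the tower $(F_{i_n}^*)$, hence also its quotient $(N_n)$. This contradicts (d).

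(b)$\Rightarrow$(a). We follow \cite[Theorem 4.2]{EGT}, using purity of submodules in place of flatness of $S$. Let $M$ be flat with $P=M\otimes S$ $\kappa$--restricted, and take $\mathcal F$ as in (F4). If $M/Q$ is flat, then $Q\otimes S$ is a submodule of $P$. Call $Q$ \emph{adapted} if $M/Q$ is flat and $Q\otimes S\in\mathcal F$. The zero submodule is adapted, and so is the union of any increasing chain of adapted submodules.

Let $Q$ be adapted and $x\in M$. By (F4), (F2) and (b), $M/Q$ is flat Mittag--Leffler. Using (F3) and (F4) alternately, we find submodules $Q\subseteq Q_1\subseteq Q_2\subseteq\cdots$ of $M$ and $H_i\in\mathcal F$ such that $x\in Q_1$, the module $Q_i/Q$ is $\leq\kappa$--generated and pure in $M/Q$, the module $H_i/(Q\otimes S)$ is $\leq\kappa$--generated, and
\[Q_i\otimes S\subseteq H_i\subseteq Q_{i+1}\otimes S.\]
Then $Q'=\bigcup Q_i$ is adapted, and $Q'/Q$ is a $\leq\kappa$--presented flat Mittag--Leffler module by (F3). Transfinite iteration of this step shows that $M$ is $\kappa$--restricted.

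(a)$\Rightarrow$(d). Suppose that $\bN$ is a strictly decreasing $S$--tight chain of finitely generated modules. We construct a tower $(G_n)$ of free modules of finite rank, compatible surjections $\pi_n:G_n\to N_n$, and finite sets $B_n\subseteq\pi_n^{-1}(N_{n+1})$. Start with any $\pi_0$ and $B_0=\emptyset$.

Given $\pi_n$ and $B_n$, enlarge $B_n$ to a finite set $B_n'\subseteq\pi_n^{-1}(N_{n+1})$ whose image generates $N_{n+1}$. By tightness, there is a finite set $C_n\subseteq\pi_n^{-1}(N_{n+2})$ such that each $b\otimes1$ with $b\in B_n'$ lies in the $S$--span of $C_n$ in $G_n\otimes S$. Let $G_{n+1}$ be free on the disjoint union of $B_n'$ and $C_n$, with the obvious map to $G_n$. Let $\pi_{n+1}$ be the composite of this map with $\pi_n$, and $B_{n+1}$ be the part of the basis indexed by $C_n$.

The image of $G_{n+2}$ in $G_n$ contains $C_n$. So $G_{n+1}\otimes S$ and $G_{n+2}\otimes S$ have the same image in $G_n\otimes S$ for all $n$, and $(G_n\otimes S)$ is ML. But $(G_n)$ is not ML, since its quotient $\bN$ is not. By (F1) and (F2), the flat module $M=\varinjlim G_n^*$ is not Mittag--Leffler, while $M\otimes S$ is projective. So (a) fails.
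\end{proof}

\begin{example}
If $\varphi$ is a pure monomorphism, then $N_n/N_{n+2}$ embeds into $(N_n/N_{n+2})\otimes S$. So each $S$--tight chain terminates, and (d) holds. At the other extreme, for $S=0$ the equivalence of (c) and (d) is the commutative case of the Bass--Bj\"ork theorem.
\end{example}

\section{Descent from noetherian rings}\label{secnoeth}

Let $D$ be a formal branch of $R$ and $t\in D$ a nonzero nonunit. Then $D$ lifts to $S$ exactly when $t$ is in case (B) of Lemma \ref{dichotomy} in the ring $D\otimes_RS$.

\begin{proof}[Proof of Theorem \ref{noeth}(1)]
We use Condition (d) of Theorem \ref{criterion}.

Assume that $D$ does not lift, so $t^cA=t^{c+1}A$ for $A=D\otimes_RS$ and some $c$. Let $N_n$ be the preimage of $t^nD$ in $R$. The map $R\to D/t^mD$ is onto, since $D/t^mD$ is a finite length quotient of $\widehat{R_\fm}$. Hence $N_n/N_m\cong D/t^{m-n}D$ for $m\geq n$, compatibly with the projections. Thus $\bN$ is strictly decreasing. The cokernel of $N_m\otimes S\to N_n\otimes S$ is $A/t^{m-n}A$, which is constant for $m\geq n+c$. So (d) fails.

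Conversely, assume that all formal branches lift, and let $\bN$ be a strictly decreasing $S$--tight chain of finitely generated modules. Chains of finitely generated modules over artinian rings terminate. So after splitting off an artinian factor of $R$ and passing to a subsequence, we can assume that no maximal ideal has height zero. Then each maximal ideal $\fm$ carries a formal branch, and hence lies in the image of $\Spec S$.

Let $Z_n$ be the set of maximal ideals in the support of $N_n/N_{n+1}$. It is nonempty and closed in the maximal spectrum. Lemma \ref{nakayama} with $A=W=R_\fm$ shows that $Z_{n+1}\subseteq Z_n$. By quasi--compactness, some $\fm$ lies in all the $Z_n$, and then $\bN\otimes\widehat{R_\fm}$ is strictly decreasing.

The hypothesis on formal branches survives base change to $\widehat{R_\fm}$ and to its quotients. So by Lemma \ref{induction}, we can assume that $R$ is a complete local domain and that $R/I$ stabilizes $\bN$ for each $I\neq0$. Clearly, $R$ is not a field. Dividing by $\bigcap N_m$, we can also assume that $\bigcap N_m=0$.

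We claim that $N_1$ is torsion. If not, there are $x\in N_1$ and a linear form $\lambda:N_0\to R$ such that $0\neq a=\lambda(x)\in\fm$. For each $j$ there is $m$ with $N_m\subseteq\fm^jN_0$, by Chevalley's Lemma (\cite[VIII, Theorem 13]{ZS}, applied to the ring $R\ltimes N_0$). By tightness, $x\otimes1$ lies in the image of $N_m\otimes S$. Hence $\varphi(a)\in\fm^jS$ for all $j$.

Let $\fq$ be maximal among the primes not containing $a$, and put $D=R/\fq$. All nonzero primes of $D$ contain $a$, so $\dim D=1$ by the Principal Ideal Theorem. For large $j$ we have $\fm^jD\subseteq a^2D$, whence $a\in a^2(D\otimes_RS)$. So the formal branch $D$ does not lift. This proves the claim.

Thus $rN_1=0$ for some $r\neq0$. Since $R/rR$ stabilizes $\bN$, the images of the $N_m$ in $N_1/rN_1=N_1$ are eventually constant, a contradiction.
\end{proof}

For the second part we need a lemma on flatness alone. It belongs to the circle of ideas of \cite[II.1.2]{RG}, and we include a proof only for completeness.

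\begin{lemma}\label{nullity}
Let $R$ be noetherian and $\varphi:R\to S$ be injective. Assume that $L\otimes_RS\neq0$ for all modules $L\neq0$. Then $\varphi$ descends flatness.
\end{lemma}

\begin{proof}
Let $M\otimes S$ be flat. By base change to the rings $\widehat{R_\fm}$, we can assume that $R$ is complete local. Let $\mathcal C$ be the class of modules $X$ such that $X'\otimes M\to X\otimes M$ is injective for all submodules $X'\subseteq X$. It is closed under submodules, quotients and direct sums. A diagram chase shows that it is closed under those extensions that stay exact after tensoring with $M$, in particular under extensions of $S$--modules.

An ideal $I$ contains a finite product of primes containing $I$. It follows that $S/IS\in\mathcal C$ provided that $R/\fq\in\mathcal C$ for all primes $\fq\supseteq I$. Since $R\subseteq S$, it suffices to prove that $R/\fp\in\mathcal C$ for all primes $\fp$. Take a maximal counterexample $\fp$, and replace $R$, $S$, $M$ by their reductions modulo $\fp$. Now $R$ is a domain, $S/IS\in\mathcal C$ for all $I\neq0$, and we have to show that $M$ is flat.

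Let $E$ be the injective hull of the residue field. Then $\Hom(S,R)\cong\Hom(S\otimes E,E)\neq0$, so there is an $R$--linear map $\lambda:S\to R$ with $c=\lambda(1)\neq0$. Let $0\neq a\in R$ and $\fb=\varphi^{-1}(acS)$. Applying $\lambda$, we get $\fb\subseteq aR$. As $R/\fb$ embeds into $S/acS$, we obtain $R/aR\in\mathcal C$. That is, $M/aM$ is flat over $R/aR$.

Suppose that $a\mu=0$ in $M$. Then $\mu\otimes1\in\Ann_S(a)(M\otimes S)$ by flatness. Since $\lambda$ kills $\Ann_S(a)$, we get $c\mu=0$. So $c$ kills the torsion submodule of $M$. Flatness of $M/c^2M$ over $R/c^2R$ gives $\mu=c\mu'$, where $\mu'$ is torsion, so $\mu=0$. Thus $M$ is torsion--free.

Finally, let $\fa$ be an ideal and $0\neq a\in\fa$. The maps $aR\otimes M\to M$ and $(\fa/aR)\otimes M\to M/aM$ are injective. Hence so is $\fa\otimes M\to M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noeth}(2)]
Assume that $\varphi$ descends either $\mathfrak P$ or flatness. If $L\otimes S=0$, then $L$ is flat, so $L\subseteq L\otimes S=0$. By Lemma \ref{nullity}, $\varphi$ descends flatness. If a formal branch $D$ did not lift, Lemma \ref{dichotomy}(A) would give $(D[1/t]/D)\otimes_RS=0$. So all formal branches lift, and $\varphi$ descends $\mathfrak P$ by part (1).
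\end{proof}

\section{Descent of flatness without descent of projectivity}

Let $k$ be a field and $\Lambda=\Lambda_1\supset\Lambda_2\supset\cdots$ be domains containing $k$, such that $\Lambda_n$ is a free $\Lambda_{n+1}$--module with a basis $\{1,s_n\}$. We have two instances in mind:
\begin{itemize}
\item[$(\alpha)$] $\Lambda=k[s]$, $s_n=s^{2^{n-1}}$ and $\Lambda_n=k[s_n]$;
\item[$(\beta)$] $k=\mathbb F_2(u_1,u_2,\dots)$, $s_n=\sqrt{u_n}$ and $\Lambda_n=k(s_n,s_{n+1},\dots)$.
\end{itemize}
Let $S$ be the domain of formal sums $\sum\lambda_qt^q$, where $0\leq q\in\mathbb Z[1/2]$, $\lambda_q\in\Lambda$, and only finitely many terms below any given bound are nonzero. Put $\Lambda(0)=k$. For $q>0$, put $\Lambda(q)=\Lambda_n$, where $n\geq1$ is least with $2^{-n}\leq q$. The rings $\Lambda(q)$ increase with $q$, so
\[R=\Big\{\sum\lambda_qt^q\in S\ \Big|\ \lambda_q\in\Lambda(q)\text{ for all }q\Big\}\]
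is a subring of $S$.

Geometric series show that $R$ is local, with the maximal ideal $\fm$ given by $\lambda_0=0$, and that $\fm S$ lies in the Jacobson radical of $S$. As $t^{1/2}S\subseteq R$, the extension is birational and $S=R[\Lambda]$. In case $(\alpha)$ this gives $S=R[s]$. In case $(\beta)$, $S$ is a valuation ring of rank one and characteristic $2$ whose squares all lie in $R$. So the two cases have the properties listed in Theorem \ref{counter}, and that theorem follows from the next two lemmas.

\begin{lemma}
There is a countably generated flat $R$--module $M$ which is not Mittag--Leffler, such that $M\otimes_RS$ is free.
\end{lemma}

\begin{proof}
For $n\geq1$, put $y_n=t^{2^{-n}}$ and $x_n=s_ny_n$. Both lie in $R$. Let $M$ have generators $e_n$ $(n\geq1)$ and $f_n$ $(n\geq0)$, and relations
\[f_{n-1}=y_ne_n+x_nf_n\qquad(n\geq1).\]
Over $S$ they read $f_{n-1}=y_n(e_n+s_nf_n)$, so $M\otimes S$ is free on the elements $e_n+s_nf_n$.

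The module $M$ is the direct limit of the free modules $F_n$ with bases $e_1,\dots,e_n,f_n$, so it is flat. Put $a_n=x_1\cdots x_n$ and $a_0=1$. The image of $F_n^*$ in $F_0^*=R$ is the ideal
\[N_n=(a_0y_1,\ a_1y_2,\ \dots,\ a_{n-1}y_n,\ a_n).\]
By (F1), it suffices to show that $a_n\notin N_{n+1}$ for all $n\geq1$.

We have $a_n=s_1\cdots s_nt^{1-2^{-n}}$ and $a_{i-1}y_i=s_1\cdots s_{i-1}t^{1-2^{-i}}$, and $\Lambda(2^{-i}-2^{-n})\subseteq\Lambda_{i+1}$ for $i\leq n$. If $a_n\in N_{n+1}$, then the coefficients of $t^{1-2^{-n}}$ give
\[s_1\cdots s_n=\sum_{i=1}^ns_1\cdots s_{i-1}\lambda_{i+1}\quad\text{with }\lambda_{i+1}\in\Lambda_{i+1}.\]
Since $1$ and $s_1$ are independent over $\Lambda_2$, we get $\lambda_2=0$, and we can cancel $s_1$. Repeating this, we arrive at $s_n=\lambda_{n+1}\in\Lambda_{n+1}$, which is false.
\end{proof}

\begin{lemma}
The extension $R\subseteq S$ descends flatness.
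\end{lemma}

\begin{proof}
Put $I_0=0$ and $I_n=R\cap y_nS$ for $n\geq1$, so that $\fm=\bigcup I_n$. Put $B_1=S$. For $n\geq2$, let $B_n$ be the subring of $S/y_{n-1}S$ formed by the elements with coefficients in $\Lambda_n$. Then $R/I_{n-1}\subseteq B_n$, and $\fc_n=I_n/I_{n-1}$ equals the ideal $y_nB_n$ of $B_n$. Moreover, $B_n/\fc_n$ is free of rank two over $B_{n+1}$.

Let $M\otimes S$ be flat. By induction and faithfully flat descent, $M\otimes_RB_n$ is flat over $B_n$. So $-\otimes_RM$ is exact on $B_n$--modules for each $n$.

Assume first that $M=\fm M$. Let $\fa$ be an ideal, and suppose that $\tau\neq0$ lies in the kernel of $\fa\otimes M\to M$. Let $X_n=\fa/I_{n-1}\fa$, and let $\tau_n$ be the image of $\tau$ in $X_n\otimes M$. We show by induction that $\tau_n\neq0$, and that $X_n$ is an $R$--submodule of a $B_n$--module $Y_n$ such that $\tau_n$ vanishes in $Y_n\otimes M$. For $n=1$, take $Y_1=S$.

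For the inductive step, note that $\fc_nX_n$ is a $B_n$--submodule of $Y_n$. So $\fc_nX_n\otimes M\to Y_n\otimes M$ is injective, and $\tau_n$ does not come from $\fc_nX_n\otimes M$. As $X_{n+1}=X_n/\fc_nX_n$, this gives $\tau_{n+1}\neq0$. Let $Y_{n+1}$ be the annihilator of $\fc_n$ in $Y_n/\fc_nX_n$. It contains $X_{n+1}$, and it is a module over $B_n/\fc_n$, hence over $B_{n+1}$. The map $Y_{n+1}\otimes M\to(Y_n/\fc_nX_n)\otimes M$ is injective, so $\tau_{n+1}$ vanishes in $Y_{n+1}\otimes M$.

In the direct limit, $\tau$ has a nonzero image in $(\fa/\fm\fa)\otimes M=0$. This contradiction shows that $M$ is flat.

In general, take a free module $P$ and a map $P\to M$ that is bijective modulo $\fm$. Then $P\otimes S\to M\otimes S$ is bijective modulo each maximal ideal of $S$, and we claim that it is a pure monomorphism. Indeed, write $M\otimes S$ as a direct limit of free modules of finite rank, and let $P_0$ be spanned by a finite part of a basis of $P$. The induced maps from $P_0\otimes S$ to the late terms of the system are injective modulo all maximal ideals, so they split. The claim follows by passing to direct limits.

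Since $P\subseteq P\otimes S$, the map $P\to M$ is injective. Its cokernel $M'$ satisfies $M'=\fm M'$, and $M'\otimes S$ is flat. By the first case $M'$ is flat, and hence so is $M$.
\end{proof}

\section{Locality for arc coverings}\label{secarc}

Following \cite[Definition 1.2]{BM}, we call $R\to S$ an \emph{arc cover} if for each homomorphism $R\to V$ to a valuation ring of rank $\leq1$, there is an injective local homomorphism $V\to V'$ of such rings for which $R\to V'$ factors through $S$. Arc covers are surjective on spectra and stable under base change. A morphism $f:Y\to X$ is an \emph{arc covering} if for each open affine $u\subseteq X$ there are finitely many open affine sets $v_j\subseteq f^{-1}(u)$ such that $\mathcal O(u)\to\prod\mathcal O(v_j)$ is an arc cover.

Note that if $V$ has rank one and $t\in V$ is a nonzero nonunit, then each homomorphism of valuation rings $V\to V'$ that maps $t$ to a nonzero nonunit is injective and local, hence faithfully flat.

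For a domain $R_0$ with fraction field $K$, let $\Omega$ be the space of valuation rings of $K$ containing $R_0$. The sets $\{V\mid B\subseteq V\}$, where $B\subseteq K$ is a finitely generated $R_0$--algebra, form a basis of its topology, and $\Omega$ is quasi--compact \cite[VI, Theorem 40]{ZS}. The next lemma is Zariski's classical passage from valuations to a single blow-up; compare \cite{Ry}.

\begin{lemma}\label{zariski}
Let $C$ be an $R_0$--module and $\nu\in C$. Assume that $\nu\otimes1=0$ in $C\otimes V$ for all $V\in\Omega$. Then there is a nonzero finitely generated ideal $J$ such that $\nu\otimes j=0$ in $C\otimes J$ for all $j\in J$.
\end{lemma}

\begin{proof}
By quasi--compactness, there are finitely generated subalgebras $A_1,\dots,A_r$ of $K$ such that $\nu\otimes1=0$ in each $C\otimes A_i$, and each $V\in\Omega$ contains some $A_i$. Write $A_i=R_0[J_i/b_i]$, where $J_i$ is a finitely generated ideal and $0\neq b_i\in J_i$. Let $I=J_1\cdots J_r$, with nonzero generators $a_1,\dots,a_e$.

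Fix $a\in\{a_1,\dots,a_e\}$ and put $B=R_0[I/a]$. As $IB=aB$, all the ideals $J_iB$ are invertible. Let $\fq$ be a prime of $B$, choose $V\in\Omega$ dominating $B_\fq$, and choose $i$ with $A_i\subseteq V$. If $c$ generates $J_iB_\fq$, then $b_i/c\in B_\fq$ is a unit of $V$, hence of $B_\fq$. So $A_i\subseteq B_\fq$. Thus $\nu\otimes1$ vanishes in all the modules $C\otimes B_\fq$, and therefore in $C\otimes B$.

Since $B=\bigcup_da^{-d}I^d$, there is $d$ such that $\nu\otimes a_l^d=0$ in $C\otimes I^d$ for all $l\leq e$. The ideal $J=I^{ed}=\sum_la_l^dI^{(e-1)d}$ has the required property.
\end{proof}

A finitely presented arc cover need not come from an arc cover of noetherian rings \cite[Example 1.3 and the subsequent discussion]{BM}. For this reason, we assume nothing about the map $R_0\to S_0$ in the next theorem.

\begin{theorem}\label{arc}
Let $R$ and $S_0$ be algebras over a noetherian ring $R_0$, and let $S=R\otimes_{R_0}S_0$. If $R\to S$ is an arc cover, then it satisfies the conditions of Theorem \ref{criterion}.
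\end{theorem}

\begin{proof}
Suppose that Condition (d) fails. Apply Lemma \ref{induction}, and reduce all the rings modulo $\fp$. Then $R_0$ is a domain, and $\bN$ is a strictly decreasing $S$--tight chain of finitely generated $R$--modules. From now on, unadorned tensor products are over $R_0$. Viewed as a tower of $R_0$--modules, $\bN$ is stabilized by $S_0$, and by each $R_0$--module with a nonzero annihilator. Let $K$ and $\Omega$ be as above. Each nonzero ideal of a ring $V\in\Omega$ contains a nonzero element of $R_0$, so all proper quotients of $V$ stabilize $\bN$.

\smallskip
\emph{Step 1. Each $V\in\Omega$ stabilizes $\bN$.} We use Lemma \ref{closure} throughout.

Let $V=K$. If $K\otimes S_0\neq0$, then this ring is faithfully flat over $K$, and we are done. Otherwise $K\otimes S=0$. Then $K\otimes R=0$ by surjectivity on spectra, so $\bN\otimes K=0$.

Let $V$ have rank one, with a nonzero nonunit $t$. Apply Lemma \ref{dichotomy} to $A=V\otimes R$. In case (A),
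\[\bN\otimes V\cong(\bN\otimes K)\times(\bN\otimes V/t^cV),\]
and both factors are ML. In case (B), we get a map $A\to V'$, where $V'$ has rank one and $t$ is a nonzero nonunit in $V'$. As $R\to S$ is an arc cover, some extension $V''$ of $V'$ is an $S$--algebra, compatibly with $R\to V'$. Being an $S_0$--algebra, $V''$ stabilizes $\bN$. It is faithfully flat over $V$, so $V$ stabilizes $\bN$ as well.

Let $V\neq K$ be arbitrary. Its nonzero primes are totally ordered, and they contract to nonzero primes of $R_0$. Primes of a noetherian ring satisfy the descending chain condition, so there is a least such contraction. Hence the intersection $\fq$ of all nonzero primes of $V$ is nonzero, and $V_\fq$ has rank one. Now $\fq=\fq V_\fq$ is a $V_\fq$--module, so it stabilizes $\bN$. So does $V/\fq$, and hence also $V$.

\smallskip
\emph{Step 2. A uniform bound.} Let $U_n$ be the set of all $V\in\Omega$ such that $N_n\otimes V$ and $N_{n+1}\otimes V$ have the same image in $N_0\otimes V$. If $\nu_1,\dots,\nu_r$ generate $N_n$ over $R$, the condition says that all the $\nu_i\otimes1$ vanish in $(N_0/N_{n+1})\otimes V$. It then holds over a finitely generated subalgebra of $V$, so $U_n$ is open. Lemma \ref{nakayama} with $A=W=R\otimes V$ gives $U_n\subseteq U_{n+1}$, and the $U_n$ cover $\Omega$ by Step 1. So $\Omega=U_n$ for some $n$.

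\smallskip
\emph{Step 3. Conclusion.} Apply Lemma \ref{zariski} to the element $(\nu_1,\dots,\nu_r)$ of $(N_0/N_{n+1})^r$. It gives an ideal $J\neq0$ of $R_0$ such that $N_n\otimes J$ and $N_{n+1}\otimes J$ have the same image in $N_0\otimes J$. By Lemma \ref{nakayama} with $A=R$ and $W=R\otimes J$, this is also the image of $N_m\otimes J$ for every $m\geq n$. The multiplication map $N_0\otimes J\to N_0$ now yields
\[JN_n=JN_m\subseteq N_m\quad\text{for all }m\geq n.\]
But $R_0/J$ stabilizes $\bN$, so the submodules $N_m/JN_n$ of $N_n/JN_n$ are eventually constant. Hence $\bN$ terminates, a contradiction.
\end{proof}

Theorem \ref{arc} applies to each finitely presented arc cover, because such a map is defined over a finitely generated subring $R_0$ of $R$.

\begin{corollary}\label{fp}
A finitely presented injective ring homomorphism that descends flatness also descends projective, flat Mittag--Leffler, and $\kappa$--restricted modules.
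\end{corollary}

\begin{proof}
As in the proof of Theorem \ref{noeth}(2), we have $L\otimes_RS\neq0$ for all $L\neq0$. So $V\otimes_RS\neq0$ when $V$ is a field over $R$. When $V$ is a valuation ring of rank one over $R$ and $t\in V$ is a nonzero nonunit, the module $L=V[1/t]/V$ excludes case (A) of Lemma \ref{dichotomy} for $V\otimes_RS$. Thus $R\to S$ is an arc cover, and Theorem \ref{arc} applies.
\end{proof}

The same argument shows that the extensions in Theorem \ref{counter} are arc covers. So by case $(\alpha)$, finite presentation cannot be weakened to finite type in Corollary \ref{fp} or in Theorem \ref{local}. By case $(\beta)$, even being a universal homeomorphism does not suffice in general. Nor can flatness of the sheaf be omitted:

\begin{example}\label{blowup}
Let $R=k[x,y]$, and let $S=R[y/x]\times R[x/y]$ be the product of the two charts of the blow-up of the origin. This is an arc cover. The local cohomology module $L=H^2_{(x,y)}(R)$ is not flat, but $L\otimes_RS=H^2_{(x,y)}(S)=0$, because the ideal $(x,y)S$ is principal.
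\end{example}

It remains to pass from rings to schemes.

\begin{proof}[Proof of Theorem \ref{local}]
Let $f$ be an arc covering, and let $\mathscr M$ be a flat quasi--coherent sheaf on $X'$ whose pullback is a $\kappa$--restricted Drinfeld vector bundle. Consider an open affine set $u'=\Spec R'$ of $X'$ that maps into an open affine set $u=\Spec R$ of $X$. Choose sets $v_j\subseteq f^{-1}(u)$ as in the definition of an arc covering, and put $S=\prod\mathcal O(v_j)$ and $S'=R'\otimes_RS$. Then $R'\to S'$ is an arc cover, and $\mathscr M(u')\otimes_{R'}S'$ is $\kappa$--restricted.

Either $R$ is noetherian or $S$ is finitely presented over $R$. In both cases Theorem \ref{arc} applies to $R'\to S'$, so $\mathscr M(u')$ is $\kappa$--restricted. Such sets $u'$ cover $X'$, and $(*)$ follows by Zariski locality \cite[Theorem 1.1]{EGT}. The proof for vector bundles and Drinfeld vector bundles is the same, using Conditions (c) and (b) of Theorem \ref{criterion}.

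Conversely, let $f$ be quasi--compact but not an arc covering. Then there are an open affine set $u=\Spec R$ and a finite open affine covering $(v_j)$ of $f^{-1}(u)$ such that $R\to S=\prod\mathcal O(v_j)$ is not an arc cover. Let $R\to V$ witness this. If $V$ is a field, then $V\otimes_RS=0$, and we replace $V$ by $V[[t]]$. So we can assume that $V$ has rank one, with a nonzero nonunit $t$.

The ring $A=V\otimes_RS$ is then in case (A) of Lemma \ref{dichotomy}. The flat $V$--module $M=V[1/t]$ is countably generated and not projective, so it is not Mittag--Leffler. But $M\otimes_VA=A[1/t]$ is a direct summand of $A$. Hence the pullback of $M$ to $Y\times_X\Spec V$ is a vector bundle, and $(*)$ fails for $X'=\Spec V$, for each of the three notions.
\end{proof}

\end{document}
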